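# Optimal motion planning for k robots is W[1]-hard

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moving k labelled robots to their targets in a graph, without collisions and with minimum total distance, is the standard optimization form of pebble motion and multi-agent path finding. Exhaustive search solves it in time $|V|^{O(k)}$. Fixed-parameter algorithms are known for several graph classes, and a fixed-parameter additive approximation is known for all graphs.

We prove that the exact problem is W[1]-hard parameterized by k. Under the Exponential Time Hypothesis, the exponent of exhaustive search is optimal up to a logarithmic factor. This holds on unweighted subgraphs of a two-layer grid with maximum degree three. The problem is also W[1]-hard on planar subgrids whose edge lengths are arbitrarily close to uniform. Finally, we prove that Labelled Directed Token Moving is W[1]-hard parameterized by k, even on acyclic digraphs. This settles the last open case in the classification of atom reconfiguration by Cooper, Maaz, Mouawad and Nishimura.

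## 1. Introduction

In **Coordinated Motion Planning (CMP)** we are given an undirected graph, k robots with distinct starts and distinct targets, and a budget. In each time step, every robot waits or crosses one edge. Two robots may never share a vertex or swap across an edge. The question is whether all robots can reach their targets with total travelled length within the budget. Edges have unit length unless stated otherwise.

There are two common, more restrictive rules of motion. In *pebble motion*, one robot moves per step. In the model of atom reconfiguration [2, 3], each step is a *slide*: one robot travels along a path that contains no other robot. **Labelled Token Moving** asks for a solution with at most a given number of slides. In its directed version, slides follow directed paths.

### Previous results

**Total distance.** CMP is NP-hard [12]. Parameterized by k, it is fixed-parameter tractable (FPT) on:

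- full rectangular grids (Eiben, Ganian and Kanj [8]);
- graphs of bounded treewidth (Deligkas, Eiben, Ganian, Kanj and Ramanujan [5]);
- discretized simple polygons (Deligkas, Eiben, Ganian and Kanj [7]).

For arbitrary graphs, [5] gives an FPT approximation with additive error $O(k^5)$. The exact problem was unresolved on general graphs, and [7] singles out subgrids and planar graphs as prominent open cases.

To my knowledge, W[1]-hardness of CMP in k was not known for any graph class. The existing W[1]-hardness results either allow an unbounded number of robots [5, 6] or concern the makespan [1, 10], where waiting has a cost.

**Number of slides.** Cooper, Maaz, Mouawad and Nishimura [3] classified four versions of Token Moving under four parameters. They left two cases open: the labelled undirected and labelled directed problems, parameterized by k. Eiben, Ganian, Kanj and Ramanujan [9] proved that the undirected problem is FPT.

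### New results

Call a schedule *direct* if every robot follows a path with the fewest possible edges from its start to its target. Waiting is allowed. Below, $F$ is any computable function, $|I|$ is the input size, and ETH is the Exponential Time Hypothesis.

**Theorem 1.** *CMP is W[1]-hard parameterized by k. Under ETH it has no algorithm with running time $F(k)\,|I|^{o(k/\log k)}$. Both statements hold already for deciding whether a direct schedule exists, on graphs of maximum degree three that are subgraphs of the grid $\mathbb Z^2\times\{0,1\}$ and induced subgraphs of $\mathbb Z^2\times\{0,1,2\}$.*

**Theorem 2.** *Fix $\varepsilon>0$. CMP with polynomially bounded positive integer edge lengths is W[1]-hard parameterized by k on each of the following classes:*

- *subgraphs of $\mathbb Z^2$ in which all lengths are within a factor $1+\varepsilon$ of each other;*
- *full rectangular grids.*

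*Under ETH, neither case has an algorithm with running time $F(k)\,|I|^{o(\sqrt k)}$.*

**Theorem 3.** *Labelled Directed Token Moving is W[1]-hard parameterized by the number k of tokens, even on acyclic digraphs with a budget of $O(k)$ slides. Under ETH it has no algorithm with running time $F(k)\,|I|^{o(k/\log k)}$.*

In Theorems 1 and 2, soundness is proved for simultaneous motion, and the yes-instances are solved with at most two slides per robot. Both theorems therefore hold under all three rules of motion. The planar case with exactly unit lengths remains open.

### The idea

Waiting is free, so a reduction cannot encode information in arrival times. We encode it in positions. A robot on a corridor stores a number, and other robots compare two such numbers by leaving one corridor and entering another.

Comparisons alone give only monotone constraints. To obtain arbitrary ones, we use a stored value $i$ to force three robots onto overlapping routes. One of them, the *witness*, must stay ahead of the second and behind the third. This pins it to a short piece of route $i$. Another corridor passes through these pieces in an order of our choice. Reading the witness's position on that corridor evaluates an arbitrary function of $i$.

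We also force robots to act in a prescribed order. The tool is the standard precedence created by placing one robot's start or target on another's route. A different clock gadget serves a similar purpose in [3].

## 2. Preliminaries

An instance of **Projection CSP** has disjoint sets $U,W$ of variables with domain $[n]=\{1,\dots,n\}$, and $r$ constraints. A constraint $(u,w,\varphi)$ has $u\in U$, $w\in W$ and $\varphi:[n]\to[n]$, and requires $x_w=\varphi(x_u)$. Every variable occurs in some constraint.

**Fact A.** *Projection CSP is W[1]-hard parameterized by r. Under ETH it has no $F(r)\,|I|^{o(r/\log r)}$ algorithm.*

These statements hold for Partitioned Subgraph Isomorphism, parameterized by the number of pattern edges. That problem contains Multicoloured Clique, and the ETH bound is due to Marx [11]. To translate it, put a variable in $W$ for each pattern vertex and a variable in $U$ for each pattern edge. Each variable ranges over the possible images, with the lists padded by repetition. Two constraints per pattern edge map the chosen edge to its endpoints.

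In **Grid Tiling** we are given sets $S_{a,b}\subseteq[n]^2$ for $a,b\in[\kappa]$. We seek a value $u_a$ for each column and $v_b$ for each row such that $(u_a,v_b)\in S_{a,b}$ for all $a,b$.

**Fact B** ([4, Theorem 14.28]). *Grid Tiling is W[1]-hard parameterized by $\kappa$. Under ETH it has no $F(\kappa)\,n^{o(\kappa)}$ algorithm.*

We use two elementary properties of schedules.

**Lemma 4 (no passing).** *Suppose that during a time interval two robots stay on a path and move only along its edges. Then their order on the path does not change.*

*Proof.* Each position changes by at most one per step. A change of order therefore requires a shared vertex or a swap. ∎

A *gate* on an edge $pp'$ is a robot with start $p'$ and target $p$.

**Lemma 5 (gates).** *In a direct schedule with a gate on $pp'$, every visit of another robot to $p$ precedes every visit of another robot to $p'$.*

*Proof.* The gate occupies $p'$ before some time $\tau$ and occupies $p$ from time $\tau$ on. ∎

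## 3. Unweighted graphs: proof of Theorem 1

Given an instance of Projection CSP, we construct a CMP instance with $\Theta(r)$ robots that has a direct schedule if and only if the constraints are satisfiable. The budget is the sum of the start–target distances.

### 3.1 Construction

**Tracks.** A *track* is a path with distinguished vertices called *sites*. Consecutive sites are at distance 4. From low to high, the sites are

$$\ell,\quad e_1,\ *,\ d_1,\quad e_2,\ *,\ d_2,\quad\dots,\quad e_n,\ *,\ d_n,\quad h.$$

There are two kinds of track.

- In a *rail*, the $i$-th star is a single site $c_i$. To keep degrees small, each of $\ell,e_i,d_i,h$ is replaced by two consecutive copies. One copy serves the lock trips defined below and the other serves the test trips. We omit the copy from the notation.
- Each constraint $(u,w,\varphi)$ has a *table*. Its $j$-th star consists of three consecutive sites $m_i,m_i',m_i''$ for each $i\in\varphi^{-1}(j)$. We attach a pendant vertex $a_i$ to $m_i$ and a pendant vertex $b_i$ to $m_i'$. The site $m_i''$ is only a spacer.

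The *level* of a track vertex between $e_1$ and $d_n$ is the largest $i$ such that the vertex is at or above the first copy of $e_i$. Thus a vertex above $e_i$ has level at least $i$, and a vertex below $d_i$ has level at most $i$.

**Rings.** Each variable has a cyclic sequence of rails $R_0,\dots,R_{4s-1}$, called its *ring*. Here $s$ is four times the number of its constraints if the variable is in $U$, and twice that number if it is in $W$.

We distribute the rails $R_0,R_4,R_8,\dots$ among the constraints, each rail to exactly one. Constraint $(u,w,\varphi)$ receives four rails $T_1,\dots,T_4$ of $u$ and two rails $T_5,T_6$ of $w$.

Each rail $R_t$ carries a robot called its *slider*. The slider goes from $c_1$ to $c_n$ if $t$ is even, and from $c_n$ to $c_1$ if $t$ is odd.

**Bundles.** Let $D$ be any polynomially bounded integer that is at least the number of vertices of every track, including its pendant vertices. Put $L=10D$. Define offsets using distances within a track:

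$$o(e_i)=\operatorname{dist}(\ell,e_i),\qquad o(d_i)=\operatorname{dist}(d_i,h),\qquad o(a_i)=o(b_i)=1.$$

A *wire* is a path with new internal vertices. A *bundle* between two families $(v_i)_{i\in[n]}$ and $(v_i')_{i\in[n]}$ has, for each $i$, a wire from $v_i$ to $v_i'$ of length $L-o(v_i)-o(v_i')$. This length is at least $8D$.

**Trips.** A *trip* has an origin and a destination, and will be performed by its own robot, called its *courier*.

For tracks $P,P'$, the *comparison* $P\to P'$ is a trip from $\ell(P)$ to $h(P')$. For it we add a bundle between $(e_i(P))$ and $(d_i(P'))$.

The *lock trips* are the comparisons $R_t\to R_{t+1}$ around each ring. They are *early* for even $t$ and *late* for odd $t$.

For a constraint with table $Q$, add the four bundles

$$e_i(T_1)\text{—}a_i,\qquad a_i\text{—}d_i(T_2),\qquad e_i(T_3)\text{—}b_i,\qquad b_i\text{—}d_i(T_4).$$

The constraint has four *test trips*, in this order:

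1. the *push*, from $\ell(T_1)$ to $h(T_2)$;
2. the comparison $Q\to T_5$;
3. the comparison $T_6\to Q$;
4. the *pull*, from $\ell(T_3)$ to $h(T_4)$.

List the early lock trips first, then the test trips constraint by constraint, and finally the late lock trips.

**Ordering the trips.** Put $\Lambda=4L$. Join the destination of each trip to the origin of the next by a path

$$\text{destination}\ \leadsto\ p\ \text{—}\ p'\ \leadsto\ q\ \text{—}\ q'\ \leadsto\ \text{origin},$$

called an *ear*. Here $pp'$ and $qq'$ are edges, and each $\leadsto$ is a wire of length $\Lambda$. Attach a pendant path with two edges to each of $p,q'$, and a leaf to each of $p',q$. Place robots as follows.

- The earlier trip's courier has its target at the tip of the pendant path at $p$.
- The later trip's courier starts at the tip of the pendant path at $q'$.
- There are gates on $pp'$ and $qq'$.
- A *relay* robot goes from the leaf at $p'$ to the leaf at $q$.

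We also add an ear from the last trip to the first. It holds the two couriers' terminals but has no gates and no relay.

**Witnesses.** Each constraint has one more robot, its *witness*. It starts at the middle vertex of the pendant path on which the push courier starts. Its target is the middle vertex of the pendant path on which the pull courier ends. We call $\ell(T_1)$ its origin and $h(T_4)$ its destination.

This completes the construction. The graph has polynomial size and maximum degree three, and there are $\Theta(r)$ robots.

### 3.2 The shortest paths

**Lemma 6.** *Each slider, gate and relay has a unique shortest path, along its rail, edge or middle wire respectively. Each courier and witness has exactly n shortest paths. These go along the adjacent ear wire to the origin, follow one of the routes below, and go along the ear wire at the destination to the target.*

| Robot | Route $i\in[n]$ | Length |
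|---|---|---|
| comparison $P\to P'$ | $\ell(P),\ e_i(P),\ d_i(P'),\ h(P')$ | $L$ |
| push | $\ell(T_1),\ e_i(T_1),\ a_i,\ d_i(T_2),\ h(T_2)$ | $2L-2$ |
| pull | $\ell(T_3),\ e_i(T_3),\ b_i,\ d_i(T_4),\ h(T_4)$ | $2L-2$ |
| witness | $\ell(T_1),\ e_i(T_1),\ a_i,\ m_i,\ m_i',\ b_i,\ d_i(T_4),\ h(T_4)$ | $2L+4$ |

*Proof.* The claim for gates is clear. A slider that leaves its rail must cross a wire, and every wire is longer than the rail. The relay's path has length $\Lambda+2$, while any other path uses two ear wires.

Consider a courier or witness. The stated paths have length at most $2\Lambda+2L+8<3\Lambda$. The start and target lie on different ears. Leaving the first ear takes one ear wire through the origin and two in the other direction. The same holds for entering the last ear through the destination. So a shortest path uses exactly the two stated ear wires. Between them it uses only tracks, their pendant vertices, and bundles.

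For a comparison, two wires already have length at least $16D>L$. So only one wire is used, and it belongs to the unique bundle between $P$ and $P'$. By the choice of offsets, all $n$ choices give length $L$.

In the other cases, three wires have length at least $24D>2L+4$. The rails $T_1,\dots,T_4$ are at least four apart in their ring. Hence no bundle joins two of them, and $Q$ is the only track joined to two of them. The path therefore uses some wire $i$ into the table and some wire $j$ out of it. Its length is $2L-2$ plus the distance in the table between the two wire ends.

For the push and pull, that distance is zero exactly when $i=j$. For the witness it is 6 when $i=j$ and at least 10 otherwise. ∎

### 3.3 A satisfying assignment gives a direct schedule

Let $(x_v)$ satisfy all constraints. First slide every slider of each variable $v$ to $c_{x_v}$. Then perform the trips in order, each by one slide. Between consecutive trips, move the gate on $pp'$, then the relay, then the gate on $qq'$.

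A lock trip of $v$ uses route $x_v$. This route is free because it leaves one rail below the slider and enters the other above the slider.

For a constraint $(u,w,\varphi)$, put $i=x_u$.

1. Just before the push, slide the witness along route $i$ to $m_i$.
2. Perform the push along route $i$, which avoids $m_i$.
3. Perform both comparisons along route $x_w$. They avoid the witness because $m_i$ lies between $e_{x_w}$ and $d_{x_w}$ on the table.
4. Perform the pull along route $i$, and then slide the witness to its target before the next gate moves.

All of these routes avoid the sliders, as for the lock trips. After the last trip, slide every slider to its target. The schedule is direct, and every robot slides at most twice.

### 3.4 A direct schedule gives a satisfying assignment

Fix a direct schedule. All robots follow the paths of Lemma 6.

Apply Lemma 5 to the two gates of an ear. Every courier or witness that visits $p$ does so before the relay visits $p'$. The relay later visits $q$, and only after that can a courier or witness visit $q'$. So the couriers traverse their routes one after another, in the listed order.

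Define the *middle period* as the time after the last early lock courier reaches its destination and before the first late lock courier reaches its origin. By the same argument, all test couriers and all witnesses traverse their routes within this period.

Lemma 4 gives the following rule.

> **Reading rule.** Suppose a robot $Z$ stays on a track, between $e_1$ and $d_n$, while another robot travels along that track from $\ell$ to $e_i$. Then $Z$ has level at least $i$ when the other robot reaches $e_i$. If the other robot instead travels from $d_i$ to $h$, then $Z$ has level at most $i$ when the other robot is at $d_i$.

**Lemma 7.** *For each variable $v$ there is a value $x_v$ such that all sliders of $v$ have level $x_v$ throughout the middle period.*

*Proof.* Let $\min_t$ and $\max_t$ be the least and greatest level of the slider of $R_t$ during the middle period. Suppose the trip $R_t\to R_{t+1}$ uses route $i$. At some moment of this trip the slider of $R_t$ has level at least $i$. At some moment of it the slider of $R_{t+1}$ has level at most $i$.

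If $t$ is even, the trip precedes the middle period, the first slider only rises, and the second only falls. If $t$ is odd, the trip follows the middle period, the first slider only falls, and the second only rises. In both cases

$$\min\nolimits_t\ \ge\ i\ \ge\ \max\nolimits_{t+1}.$$

Going around the ring shows that all these minima and maxima are equal. ∎

Now fix a constraint $(u,w,\varphi)$ and put $i=x_u$.

*The routes are forced.* The push courier, the pull courier and the witness each leave one rail of $u$ and enter another during the middle period. If one of them uses route $j$, the reading rule gives $x_u\ge j\ge x_u$. So all three use route $i$. Let $\Pi$ be the witness's whole path.

*The witness is pinned.* After its first step, the push courier follows $\Pi$ from the first vertex of $\Pi$ to $a_i$. When it is on that first vertex, the witness is further along $\Pi$. By Lemma 4, the witness is strictly beyond $a_i$ when the push courier reaches $a_i$.

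Likewise, the pull courier follows $\Pi$ from $b_i$ to the last vertex of $\Pi$. When it is on that last vertex, the witness is earlier on $\Pi$. By Lemma 4, the witness is strictly before $b_i$ when the pull courier is at $b_i$.

The witness never moves backwards. Between these two moments it therefore stays on the table between $m_i$ and $m_i'$, at level $\varphi(i)$.

*The witness is read.* Both comparisons of the constraint take place between these two moments. Suppose $Q\to T_5$ uses route $j$ and $T_6\to Q$ uses route $j'$. The reading rule gives

$$\varphi(i)\ \ge\ j\ \ge\ x_w\ \ge\ j'\ \ge\ \varphi(i).$$

Hence $x_w=\varphi(x_u)$, and all constraints are satisfied.

### 3.5 Embedding in a grid

The graph is bipartite. Make all sites and all vertices $p,q'$ even, and make all vertices $a_i,b_i,p',q$ odd. Since $L$ and $\Lambda$ are even, every wire has the right parity.

Let $H\in\{1,2\}$. We draw the graph in $\mathbb Z^2\times\{0,\dots,H\}$.

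Place the tracks and the edges $pp',qq'$ along the $x$-axis, at least 10 apart, with even vertices at even coordinates. Draw each single pendant vertex in the positive $y$-direction and each two-edge pendant path in the negative $y$-direction.

Next lead every wire end to its own point on the line $y=3$, $z=0$.

- A wire at a site, and the first wire at $a_i$ or $b_i$, goes there straight.
- The second wire at $a_i$ or $b_i$ follows $(x,1,0)\to(x,1,H)\to(x+2,1,H)\to(x+2,3,H)\to(x+2,3,0)$.
- A wire at an end of $pp'$ or $qq'$ first takes two steps along the axis, away from that edge, and then goes there straight.

The resulting points are at least 2 apart. Number the wires $t=1,2,\dots$. If the points of wire $t$ have first coordinates $x_1,x_2$, complete the wire by

$$\begin{aligned}(x_1,3,0)&\to(x_1,4t+2,0)\to(x_1,4t+2,H)\to(X_t,4t+2,H)\\&\to(X_t,4t+4,H)\to(x_2,4t+4,H)\to(x_2,4t+4,0)\to(x_2,3,0),\end{aligned}$$

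where $X_t>\max(x_1,x_2)$.

Each wire has its own columns in the bottom layer and its own rows in the top layer, so the wires are internally disjoint. Parallel runs are at least 2 apart. For $H=2$ the top and bottom layers are not adjacent, so the drawing is induced.

With the smallest choices of $X_t$, all wire lengths are bounded by a polynomial that does not depend on $D$. Choose $D$ at least this large. Increasing $X_t$ by one lengthens wire $t$ by two, and its parity is already correct. So every wire can be given exactly its prescribed length.

Together with Fact A, this proves Theorem 1. ∎

It follows that the additive error in [5] must be polynomial in k.

**Corollary 8.** *For every fixed $\delta>0$, no FPT algorithm approximates the CMP optimum within additive error $k^{1-\delta}$, unless FPT = W[1].*

*Proof.* Take $c=k_0^{\lceil1/\delta\rceil}$ disjoint copies of a constructed instance with $k_0$ robots, so that $k=ck_0$. The optimum either equals the sum of the distances or exceeds it by at least $c>k^{1-\delta}$. ∎

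## 4. Planar grids with edge lengths: proof of Theorem 2

We reduce from Grid Tiling. Sliders again store the values, but the constraints are now encoded in small differences of length.

### 4.1 Construction

**The grid.** Put $N=3n+6$ and start with the grid on $\{0,\dots,\kappa N\}^2$. Call its edges *segments*. The lines whose coordinate is divisible by $N$ cut it into $\kappa^2$ *cells*, one for each set $S_{a,b}$. In a cell we use local coordinates $(x,y)\in[0,N]^2$, with $y$ increasing downwards.

We distinguish three kinds of segment.

- A *side segment* lies on a side of a cell. It is a *corner segment* if it touches a corner of the cell.
- A *connector* joins a side to the interior of a cell.
- An *inner segment* has both ends in the interior of a cell.

Colour the cell corners black and white like a checkerboard. Every side carries one slider. It starts three segments from the side's black end, and its target is three segments from the white end.

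**Trips.** A trip goes from one corner segment to another. Each cell has eight *main trips*. To specify one, choose an upper corner of the cell, one of the cell's two corner segments there, and one of its two corner segments at the diagonally opposite corner. Opposite corners have the same colour, which we also assign to the trip.

List all black main trips and then all white ones, in each case visiting the cells in a snake order. Insert *transfer trips* so that each trip begins on the corner segment where the previous one ends. A transfer joins either

- two corner segments at the same corner, or
- corner segments of opposite sides of a cell that touch the same third side.

A bounded number of transfers suffices between consecutive main trips. So the list has $J=\Theta(\kappa^2)$ trips. Let trip $j$ go from the corner segment $\sigma_{j-1}$ to $\sigma_j$.

**Couriers and gates.** Subdivide every segment into $Z=8(J+1)$ edges. Coordinates are still measured in segments.

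For $j=0,\dots,J$, choose an edge $h_jh_j'$ strictly inside the half of $\sigma_j$ farther from the corner. Choose these edges pairwise disjoint. Add a path $h_j,p_j,p_j',h_j'$, a leaf $t_j$ at $p_j$, and a leaf $s_j$ at $p_j'$.

Courier $j$ goes from $s_{j-1}$ to $t_j$. For $1\le j<J$ there is a gate on $p_jp_j'$. Each attachment fits in a $1\times2$ rectangle beside its edge, so the graph is a subgraph of $\mathbb Z^2$.

**Lengths.** We define three *tolls* $c_1,c_2,c_3$ on segments. Tolls not specified are zero.

1. $c_1=-1$ on side segments other than corner segments. Also $c_1=1$ on connectors that meet their side at a position divisible by 3.
2. $c_2=-8y$ on horizontal inner segments in row $y$. Also $c_2=(3N-5)y$ on horizontal connectors in row $y$.
3. $c_3=\psi(x,y+1)-\psi(x,y)$ on the inner segment from $(x,y)$ to $(x,y+1)$. In the cell of $S_{a,b}$, we put $\psi(3u+1,3v+2)=-1$ for $(u,v)\in S_{a,b}$, and $\psi=0$ elsewhere.

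Assign each segment's tolls to one of its edges. An edge has length

$$M^3+M^2c_1+Mc_2+c_3.$$

Here $M\ge20N^2\Sigma$, where $\Sigma$ is the sum of the robots' unweighted start–target distances.

Every length is within $2M^2$ of $M^3$. So any schedule with more than $\Sigma$ edge traversals is longer than any direct schedule. Between two direct schedules, the totals of $c_2$ and of $c_3$ each differ by less than $M/2$. Direct schedules exist, as we show below. Hence the optimal schedules are the direct ones that minimize the totals of $(c_1,c_2,c_3)$ lexicographically.

Taking $M$ large enough also puts all lengths within a factor $1+\varepsilon$ of each other.

### 4.2 Analysis

In a direct schedule the trips happen in the listed order, by Lemma 5.

The route of a transfer is unique outside its two attachments. It passes through the common corner, or runs along the line one segment away from the third side. It meets no slider, and its tolls are fixed. We may therefore ignore transfers.

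The route of a main trip is monotone in both coordinates. By Lemma 4 it cannot pass a slider. So it follows its first side, takes a connector, follows a monotone inner path, takes another connector, and follows its last side.

**The first toll.** Fix a side and measure positions from its black end. Equally many black and white trips use this side.

Suppose a black trip uses a connector at position $\alpha$ and a white trip uses one at position $\beta$. The slider is beyond $\alpha$ at some moment of the black trip, and before $\beta$ at some later moment. It moves only towards the white end, so $\alpha<\beta$.

On this side and its connectors, the two trips together pay at least

$$-(\alpha-1)-(N-1-\beta)\ \ge\ -(N-3).$$

Pair up the black and white trips of the side. Every $\alpha$ is smaller than every $\beta$. So equality holds for all pairs exactly when:

- all black trips use the same position $\alpha$;
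- all white trips use position $\alpha+1$;
- neither position is divisible by 3.

The slider stays in $[3,N-3]$. In local coordinates, the two positions are therefore $3u+1$ and $3u+2$ for some $u\in[n]$. Call $u$ the *value* of the side.

Suppose equality holds on all sides. Let the top of a cell have positions $x,x+1$ and its bottom have positions $x',x'+1$. The two top-to-bottom trips are monotone, so $x\le x'+1$ and $x'\le x+1$. Since $x\equiv x'\pmod3$, we get $x=x'$. The left and right sides agree in the same way. Thus there is one value $u_a$ for each column of cells and one value $v_b$ for each row.

Conversely, every choice of column and row values attains the bound. Slide each slider into the interior of the segment between its two positions. Perform the trips and gate moves in order, using any monotone inner paths. Then slide the sliders to their targets.

**The second toll.** Fix the values. In one cell, put $x=3u_a+1$ and $y=3v_b+1$. The eight inner paths have the following endpoints.

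| Starting corner | Sides | Inner path |
|---|---|---|
| upper left | top, right | $(x,1)$ to $(N-1,y+1)$ |
| upper left | top, bottom | $(x,1)$ to $(x+1,N-1)$ |
| upper left | left, right | $(1,y)$ to $(N-1,y+1)$ |
| upper left | left, bottom | $(1,y)$ to $(x+1,N-1)$ |
| upper right | top, left | $(x+1,1)$ to $(1,y+1)$ |
| upper right | top, bottom | $(x+1,1)$ to $(x,N-1)$ |
| upper right | right, left | $(N-1,y)$ to $(1,y+1)$ |
| upper right | right, bottom | $(N-1,y)$ to $(x,N-1)$ |

Horizontal inner segments become strictly cheaper further down. So the unique best choice for each inner path goes down first and then horizontally.

These eight paths use $3N-5$ horizontal inner segments in row $y+1$ and $N+1$ in row $N-1$. The trips also use four horizontal connectors in row $y$ and four in row $y+1$. Their total second toll is

$$-8(3N-5)(y+1)-8(N+1)(N-1)+(3N-5)(8y+4),$$

which equals $-4(3N-5)-8(N^2-1)$. This does not depend on the values. The second toll therefore fixes the shapes of the paths and leaves every choice of values available.

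**The third toll.** On a vertical run, $c_3$ telescopes to the difference of $\psi$ at the two ends. Among the ends of the eight vertical runs, only $(x,y+1)$ can have nonzero $\psi$. It occurs once, as the lower end of the run in the first row of the table. So the cell contributes $-1$ if $(u_a,v_b)\in S_{a,b}$, and 0 otherwise.

The optimum is therefore $B-\mu$. Here $B$ is computable in polynomial time from the totals above, and $\mu$ is the maximum number of cells that can be satisfied simultaneously. The budget $B-\kappa^2$ can be met exactly when the Grid Tiling instance is solvable.

There are $\Theta(\kappa^2)$ robots, so Fact B proves the statement for subgrids. To obtain a full grid, add all missing vertices and edges of the bounding rectangle, and make the new edges longer than the budget. ∎

## 5. Directed token moving: proof of Theorem 3

### 5.1 Prescribing the order of slides

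We use an intermediate problem, **Parking**. Its input is an acyclic digraph, a set of tokens each with an *entry* and an *exit* vertex, and a list of events. Each token has one *arrival* event and one later *departure* event.

The digraph is initially empty. On arrival, a token travels from its entry to a vertex of its choice and parks there. On departure, it travels from there to its exit and disappears. Each journey must follow a directed path containing no other token. The question is whether all events can be carried out in order.

**Lemma 9.** *Parking with t tokens reduces in polynomial time to Labelled Directed Token Moving on an acyclic digraph with $\Theta(t)$ tokens and a budget of $\Theta(t)$ slides.*

*Proof.* Insert a *dummy* event at each end of the list and between every two consecutive events. Number the resulting events $1,\dots,E$. For each event $e$, add a new arc $\alpha_e\to\beta_e$. Each token $X$ gets a new start $s_X$ and a new target $t_X$.

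- If $e$ is the arrival of $X$, add $s_X\to\alpha_e$ and $\beta_e\to\operatorname{entry}(X)$.
- If $e$ is the departure of $X$, add $\operatorname{exit}(X)\to\alpha_e$ and $\beta_e\to t_X$.
- If $e$ is a dummy, create a token $X$ for it and add $s_X\to\alpha_e$ and $\beta_e\to t_X$.

For $e<E$, add a *gate arc* $\alpha_{e+1}\to\beta_e$ and a token $g_e$ with start $\alpha_{e+1}$ and target $\beta_e$. The budget is $2E-1$.

For a dummy $e$, the only in-neighbour of $\alpha_e$ is a source and the only out-neighbour of $\beta_e$ is a sink. Every gate arc has such a vertex as an end. It follows that the digraph is acyclic and that each gate arc is the only path between its ends.

In any solution, $g_e$ therefore moves exactly once. It always occupies an end of its arc, so no other token uses that arc. Hence the token of event $e$ must cross $\alpha_e\to\beta_e$. It does so after $g_{e-1}$ moves and before $g_e$ moves, whenever these gates exist.

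This accounts for $2E-1$ distinct slides, alternating between events and gates. A solution within the budget has no other slides.

Consider an original token after its arrival slide at event $e$. It cannot remain on $\beta_e$, because $g_e$ moves there next. It cannot have reached the $\alpha$-vertex of its departure, which is still occupied. So it is parked in the original digraph, and it stays there until its departure. This gives a Parking solution.

Conversely, a Parking solution interleaved with the dummy and gate slides uses exactly $2E-1$ slides. ∎

### 5.2 Reducing Projection CSP to Parking

**The digraph.** For a variable $v$, let $q$ be twice its number of constraints if $v\in U$, and let $q=0$ if $v\in W$. Create two directed paths

$$\begin{aligned}P_v&:\ a_1,b_{1,0},\dots,b_{1,q},\ \ a_2,b_{2,0},\dots,b_{2,q},\ \ \dots,\ \ a_n,b_{n,0},\dots,b_{n,q},\\ P_v'&:\ z_n,y_n,z_{n-1},y_{n-1},\dots,z_1,y_1,z_0.\end{aligned}$$

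For every $i\in[n]$, add the arcs $a_i\to y_i$ and $b_{i,q}\to z_{i-1}$. We write the variable as a superscript when needed.

If $(u,w,\varphi)$ is the $t$-th constraint of $u$, add for every $i\in[n]$ the arcs

$$a^w_{\varphi(i)}\to b^u_{i,2t-1}\qquad\text{and}\qquad z^w_{\varphi(i)}\to b^u_{i,2t}.$$

All arcs between different paths go forward in the order $P_w,P_w',P_u,P_u'$, where $w\in W$ and $u\in U$. So the digraph is acyclic, and a token that leaves one of these paths cannot return to it.

**Tokens.** Variable $v$ has tokens $C_0,\dots,C_q$ and $Y$, all with exit $z_0^v$. The entry of $C_0$ and $Y$ is $a_1^v$. If $(u,w,\varphi)$ is the $t$-th constraint of $u$, then $C^u_{2t-1}$ has entry $a_1^w$ and $C^u_{2t}$ has entry $z_n^w$.

To *sweep* one of the paths, we create a token whose entry and exit are the first and last vertices of the path, and whose departure immediately follows its arrival. A sweep is possible exactly when the path is empty.

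**Events.** Define two blocks of events for each variable.

- Load$(v)$: the tokens $C_0,\dots,C_q$ arrive in this order; sweep $P_v'$; $Y$ arrives.
- Unload$(v)$: the tokens $C_q,\dots,C_0$ depart in this order; sweep $P_v$; $Y$ departs; sweep $P_v'$.

The list loads all of $W$, loads all of $U$, unloads all of $W$, and unloads all of $U$. There are $\Theta(r)$ tokens.

**Lemma 10.** *In any Parking solution, each variable $v$ has a value $x_v$ such that $Y$ parks at $y_{x_v}$ and each $C_j$ parks at $b_{x_v,j}$.*

*Proof.* A token parks on a path from its entry to its exit. So a token of $v$ parks on $P_v$ or $P_v'$, or on $P_w$ or $P_w'$ if its entry belongs to another variable $w$. For $C_j$, all of these paths except $P_v$ are swept during its stay. For $Y$, the path $P_v$ is swept during its stay. Hence all $C_j$ park on $P_v$, and $Y$ parks on $P_v'$.

Let $a_i\to y_i$ be the arc by which $Y$ enters $P_v'$. The $C_j$ are already present, so they all lie after $a_i$. Each $C_j$ therefore departs by an arc $b_{i',q}\to z_{i'-1}$ with $i'\ge i$.

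At that time $Y$ is parked at or after $y_i$. The departing token must enter $P_v'$ strictly after $Y$, which forces $i'\le i$. So $i'=i$, the token $Y$ is at $y_i$, and the $q+1$ tokens $C_j$ fill $b_{i,0},\dots,b_{i,q}$.

They all leave through $b_{i,q}$, in the order $C_q,\dots,C_0$. Hence $C_j$ is at $b_{i,j}$. Put $x_v=i$. ∎

**Soundness.** Let $(u,w,\varphi)$ be the $t$-th constraint of $u$, and put $i=x_u$. When $C^u_j$ arrives, for $j\ge1$, the vertex $b^u_{i,j-1}$ is occupied. So the token must enter $b^u_{i,j}$ by the constraint arc.

Thus $C^u_{2t-1}$ travels along $P_w$ from $a_1^w$ to $a^w_{\varphi(i)}$, while $b^w_{x_w,0}$ is occupied. This gives $\varphi(i)\le x_w$.

Likewise, $C^u_{2t}$ travels along $P_w'$ from $z_n^w$ to $z^w_{\varphi(i)}$, while $y^w_{x_w}$ is occupied. This gives $\varphi(i)\ge x_w$. So every constraint is satisfied.

**Completeness.** Given a satisfying assignment, park the tokens as in Lemma 10. The token $C_0$ arrives along $P_v$. The tokens $C_j$ with $j\ge1$ arrive along the routes just described, which are free because $\varphi(x_u)=x_w$. The token $Y$ arrives through $a_{x_v}\to y_{x_v}$.

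Each $C_j$ departs through $b_{x_v,q}\to z_{x_v-1}$, and $Y$ departs along $P_v'$. These routes are free, and every swept path is empty when it is swept.

Fact A and Lemma 9 now prove Theorem 3. ∎

## 6. What remains open

Theorem 1 determines the parameterized complexity of CMP on general graphs. Theorem 3, together with [9], completes the classification in [3].

Two questions remain. The first is CMP on planar graphs and subgrids with unit lengths. Theorems 1 and 2 show that an FPT algorithm there could extend neither to a second grid layer nor to slightly perturbed lengths, unless FPT = W[1]. The second is whether the factor $\log k$ can be removed from the lower bounds in Theorems 1 and 3.

## References

1. M. Bentert, E. Eiben, F. V. Fomin, P. A. Golovach. Routing multiple agents below the sum of distances. arXiv:2609.18802, 2026.
2. G. Călinescu, A. Dumitrescu, J. Pach. Reconfigurations in graphs and grids. *SIAM J. Discrete Math.* 22(1):124–138, 2008.
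3. A. Cooper, S. Maaz, A. E. Mouawad, N. Nishimura. Parameterized complexity of reconfiguration of atoms. arXiv:2107.12267, 2021.
4. M. Cygan, F. V. Fomin, Ł. Kowalik, D. Lokshtanov, D. Marx, M. Pilipczuk, M. Pilipczuk, S. Saurabh. *Parameterized Algorithms*. Springer, 2015.
5. A. Deligkas, E. Eiben, R. Ganian, I. Kanj, M. S. Ramanujan. Parameterized algorithms for coordinated motion planning: minimizing energy. ICALP 2024. arXiv:2404.15950.
6. A. Deligkas, E. Eiben, R. Ganian, I. Kanj, D. Leko, M. S. Ramanujan. Routing few robots in a crowded network. WADS 2025.
7. A. Deligkas, E. Eiben, R. Ganian, I. Kanj. Coordinated motion planning is FPT on discretized simple polygons. ICALP 2026. arXiv:2605.07570.
8. E. Eiben, R. Ganian, I. Kanj. The parameterized complexity of coordinated motion planning. SoCG 2023. arXiv:2312.07144.
9. E. Eiben, R. Ganian, I. Kanj, M. S. Ramanujan. A minor-testing approach for coordinated motion planning with sliding robots. SoCG 2025. arXiv:2502.21175.
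10. F. Fioravantes, D. Knop, J. M. Křišťan, N. Melissinos, M. Opler. Exact algorithms and lowerbounds for multiagent path finding: power of treelike topology. AAAI 2024.
11. D. Marx. Can you beat treewidth? *Theory of Computing* 6(1):85–112, 2010.
12. D. Ratner, M. Warmuth. The $(n^2-1)$-puzzle and related relocation problems. *J. Symbolic Computation* 10(2):111–137, 1990.
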